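\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Wbar}{\overline W}
\newcommand{\wb}{{\pmb w}}
\newcommand{\db}{{\pmb d}}
\DeclareMathOperator{\age}{age}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introprop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[The LG/CY correspondence for complete intersections]
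{A Short Proof of the Landau--Ginzburg/Calabi--Yau
Correspondence for Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiodo and Nagel identified the Chen--Ruan cohomology of a
Calabi--Yau complete intersection in a weighted projective space
with the state space of a hybrid Landau--Ginzburg model. We give a
short proof of their theorem, group quotients included, in which
neither side is computed. The two sides are quotients of one
equivariant cohomology group, and the two kernels are matched by
passing from each sector to the next one on a circle. The resulting
isomorphism is explicit and defined over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}
A system of quasi-homogeneous polynomials $W_1,\dots,W_r$, of degrees
$\db=(d_i)$ in variables $x_1,\dots,x_n$ of weights $\wb=(w_j)$, gives
rise to two geometric objects. One is its zero locus
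$X_W\subset\PP(\wb)$. The other is the hybrid Landau--Ginzburg model,
\emph{i.e.} the function $\Wbar=\sum_ip_iW_i(x)$ on the total space of
$\Ocal_\db(-\wb)=\bigoplus_j\Ocal_{\PP(\db)}(-w_j)$. Witten \cite{Wi}
presented them as two phases of one theory. In the Calabi--Yau case
their quantum invariants are expected to be equivalent, and the
comparison of these invariants starts with that of the state spaces
(see for instance \cite{ClR,Zh}).

\medskip
\noindent\emph{The cohomological correspondence.}
Extending the definition of Fan, Jarvis and Ruan \cite{FJR} for $r=1$,
Chiodo and Nagel \cite{CN} attach to the hybrid model the state space
$$\Hcal^{p,q}_\Gamma(W_1,\dots,W_r)=
H_{\CR}^{p+r,q+r}\big([\Ocal_\db(-\wb)/G],[F/G]\big).$$
Here $F$ is a generic fibre of $\Wbar$, and $G$ is the group of
components of a group $\Gamma$ of diagonal symmetries. The purpose of
this paper is to simplify the proof of their main result
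\cite[Thm.~5.1, Cor.~5.2]{CN}; see Theorem~\ref{thm} and
Corollary~\ref{cor} below.

\begin{introthm}[Chiodo--Nagel]
If $X_W$ is a non-degenerate complete intersection with
$\sum_id_i=\sum_jw_j$, then there is an explicit isomorphism
$$\Hcal^{p,q}_\Gamma(W_1,\dots,W_r)\cong H^{p,q}_{\CR}([X_W/G])
\qquad\text{for all }p,q\in\Q.$$
\end{introthm}

\begin{rmk}
The hypersurface case is due to Chiodo and Ruan \cite{ChR}, who compute
both sides and pair their generators on a diagram derived from that of
Boissi\`ere, Mann and Perroni \cite{BMP}. In \cite{CN} an orbifold Thom
isomorphism replaces $X_W$ by the pair $(\Ocal_\wb(-\db),F)$, and a
simpler diagram matches the Chen--Ruan cohomology of $\Ocal_\wb(-\db)$
with that of $\Ocal_\db(-\wb)$. To pass to the relative groups one also
needs to know how classes restrict to $F$. This information comes from
the computation of the sectors in \cite[Lem.~3.6, Lem.~4.4]{CN}, which
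uses the Lefschetz hyperplane theorem. The diagram can be traded for
Yasuda's theorem on $K$-equivalence \cite{Ya}, and hence for motivic
integration; for hypersurfaces this route is taken by Chiodo and
Kalashnikov \cite[\S5]{CK}.
\end{rmk}

We retain the Thom isomorphism, with its short proof, and replace
everything else by the two observations below. They apply directly to
the relative groups.

\medskip
\noindent\emph{A common source for the two state spaces.}
Both phases are open in the stack $[V/\Gamma]$, where
$V=\C^n\times\C^r$. Let $\ga\in\Gamma$ fix $n_\ga$ of the coordinates
$x_j$ and $r_\ga$ of the coordinates $p_i$. Let $A_\ga$ be the
equivariant cohomology of its fixed space relative to the fibre of
$\Wbar$, and let $\CY_\ga$ and $\LG_\ga$ be the corresponding groups for
the two phases.

\begin{introprop}[relative Kirwan surjectivity]
There are exact sequences
$$0\to t^{n_\ga}\Q[t]\to A_\ga\to\CY_\ga\to0,\qquad
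0\to t^{r_\ga}\Q[t]\to A_\ga\to\LG_\ga\to0.$$
\end{introprop}

The kernels do not depend on the equations, and the middle term is the
same on both sides, so there is no need to compute it. The proof is the
Euler class argument of Atiyah and Bott \cite{AB} and Kirwan \cite{Ki}.
In the absence of a potential, the presentation of Chen--Ruan cohomology
as a quotient of the equivariant cohomology of fixed loci is due to
Goldin, Holm and Knutson \cite{GHK}. The idea of comparing the phases
through $[V/\Gamma]$ is familiar from derived categories, see
Segal \cite{Se}.

\medskip
\noindent\emph{Consecutive sectors.}
The sectors lie on finitely many circles in $\Gamma$. If $\ga^+$ is the
sector following $\ga$, and $a_\ga$ denotes the age on $V$, then
$$a_\ga+r_\ga=a_{\ga^+}+n_{\ga^+}.$$
This identity, implicit in the diagrams of \cite{ChR,CN}, is all the
combinatorics we need. It says that, after the age shift, the
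Landau--Ginzburg kernel at $\ga$ is isomorphic to the Calabi--Yau kernel
at $\ga^+$. The equality of Hodge numbers follows by subtraction, and a
cyclic shift of sectors gives the explicit map.

\medskip
\noindent\emph{Structure of the paper.}
Notation is fixed in \S2. The Thom isomorphism is proved in \S3, the two
exact sequences in \S4, and the theorem in \S5.

\section{Setup}
Let $1\le r<n$, and let $W_1,\dots,W_r$ be quasi-homogeneous of positive
degrees $d_1,\dots,d_r$ for positive coprime weights $w_1,\dots,w_n$.
Put $W=(W_1,\dots,W_r)$ and $Y=W^{-1}(0)\setminus\{0\}\subset\C^n$. Our
hypotheses are
\begin{enumerate}
\item[(i)] (non-degeneracy) $dW$ has rank $r$ at every point of $Y$;
\item[(ii)] (Calabi--Yau condition) $\sum_jw_j=\sum_id_i$.
\end{enumerate}
Let $\Gamma\subset(\C^\times)^n$ be a group containing
$\Gamma^0=\{\overline\la=(\la^{w_1},\dots,\la^{w_n})\mid\la\in\C^\times\}$
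with finite quotient $G=\Gamma/\Gamma^0$, such that
$W_i(\ga x)=\chi_i(\ga)W_i(x)$ for characters $\chi_i$ of $\Gamma$.
This covers the groups considered in \cite{CN}. We have
$X_W=[Y/\Gamma^0]$ and $[X_W/G]=[Y/\Gamma]$.

Thus $W$ is an equivariant map from $\C^n$ to the representation
$E=\bigoplus_i\chi_i$. Fix $t_0\in\C^\times$ and set
$$V=\C^n\oplus E^\vee,\qquad \Wbar(x,p)=\langle p,W(x)\rangle,\qquad
M=\Wbar^{-1}(t_0),\qquad F=[M/\Gamma^0].$$
The weights of $\Gamma^0$ on $V$ are the $w_j$ and the $-d_i$. For a
$\Gamma$-variety $Z$ we denote by $Z_\ga$ the fixed locus of $\ga$. On
each component of $\Gamma$, each eigenvalue on $V$ takes the value $1$
finitely many times. Hence the set of \emph{sectors}
$$S=\{\ga\in\Gamma\mid V_\ga\ne0\}$$
is finite. It is stable under taking powers, so its elements have finite
order. For $\ga\in S$ let
$$n_\ga=\dim\C^n_\ga,\qquad r_\ga=\dim E_\ga,\qquad a_\ga=\age(\ga,V),$$
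where the age of an operator with eigenvalues $e^{2\pi i\alpha_k}$,
$0\le\alpha_k<1$, is $\sum_k\alpha_k$.

We use equivariant cohomology with rational coefficients. The group
$H^k_\Gamma(Z)$ is the ordinary cohomology of the variety
$(Z\times(\C^m\setminus\{0\})^n)/\Gamma$ for $m\gg k$, and likewise for
pairs. It therefore carries a mixed Hodge structure, respected by
pullbacks and long exact sequences. When the action is proper it is the
cohomology of $Z/\Gamma$. For $a\in\Q$, the twist $(-a)$ raises
bidegrees by $(a,a)$ and degrees by $2a$. We need two standard facts
(see \cite{AF,PS}).
\begin{enumerate}
\item[(a)] The equivariant cohomology of any representation of $\Gamma$
is $H^*_\Gamma(\mathrm{pt})=\Q[t]$, with $t$ of bidegree $(1,1)$. A
character of weight $w$ on $\Gamma^0$ has first Chern class $wt$.
\item[(b)] If $Z'\subset Z$ is a closed embedding of smooth
$\Gamma$-varieties of codimension $c$, there is a Thom isomorphism
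$H^*_\Gamma(Z')(-c)\cong H^*_\Gamma(Z,Z\setminus Z')$. Its composite
with the restriction to $H^*_\Gamma(Z')$ is multiplication by the top
Chern class of the normal bundle.
\end{enumerate}

Finally, let $Z'\subset Z\subset V\setminus\{0\}$ be $\Gamma$-stable
subvarieties, with $Z$ smooth and the action on $Z$ proper. Relative
Chen--Ruan cohomology is
$$H^*_{\CR}([Z/\Gamma],[Z'/\Gamma])=
\bigoplus_{\ga\in S}H^*_\Gamma(Z_\ga,Z'_\ga)\big(-\age(\ga,TZ)\big).$$
We may use $TZ$ instead of the tangent bundle of $[Z/\Gamma]$ because
$\ga$ acts trivially on the orbits in $Z_\ga$.

\section{Calabi--Yau side}
The open set $U_{\CY}=\{x\ne0\}\subset V$ contains $M$, and
$[U_{\CY}/\Gamma]=[\Ocal_\wb(-\db)/G]$. We put
$$\CY_\ga=H^*_\Gamma(U_{\CY,\ga},M_\ga),\qquad
\CY=\bigoplus_{\ga\in S}\CY_\ga(-a_\ga)
=H^*_{\CR}\big([\Ocal_\wb(-\db)/G],[F/G]\big).$$
The next statement is \cite[Prop.~3.4]{CN}. The argument is also theirs,
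without the computation of the cohomology of $F$.

\begin{prop}\label{prop:Thom}
For $\ga\in S$, the locus $Y_\ga$ is empty or smooth of codimension
$r_\ga$ in $\C^n_\ga\setminus\{0\}$, and there are canonical isomorphisms
$$\CY_\ga\cong H^*_\Gamma(Y_\ga)(-r_\ga),\qquad
\CY\cong H^*_{\CR}([X_W/G])(-r).$$
\end{prop}

\begin{proof}
At $y\in Y_\ga$, hypothesis (i) gives a $\ga$-equivariant exact sequence
$$0\longrightarrow T_yY\longrightarrow\C^n\xrightarrow{\ dW\ }E
\longrightarrow0.$$
Taking $\ga$-invariants shows that $W\colon\C^n_\ga\to E_\ga$ is a
submersion along $Y_\ga$, which is the first claim. Taking ages gives
\begin{equation}\label{eq:ageY}
a_\ga-\age(\ga,T_yY)=\age(\ga,E)+\age(\ga,E^\vee)=r-r_\ga.
\end{equation}

Let $P=\C^n_\ga\setminus\{0\}$. The projection $U_{\CY,\ga}\to P$ is a
vector bundle. In the fibre over $x$, the equation
$\langle p,W(x)\rangle=t_0$ has no solution if $W(x)=0$ and defines an
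affine hyperplane otherwise. So $M_\ga$ is a bundle of affine spaces
over $P\setminus Y_\ga$. The five lemma and (b) yield
$$\CY_\ga\cong H^*_\Gamma(P,P\setminus Y_\ga)
\cong H^*_\Gamma(Y_\ga)(-r_\ga).$$
Twisting by $(-a_\ga)$ and summing over $S$ gives the second
isomorphism, by \eqref{eq:ageY}.
\end{proof}

\section{Hybrid Landau--Ginzburg side}
The open set $U_{\LG}=\{p\ne0\}\subset V$ also contains $M$, and
$[U_{\LG}/\Gamma]=[\Ocal_\db(-\wb)/G]$. We put
$$\LG_\ga=H^*_\Gamma(U_{\LG,\ga},M_\ga),\qquad
\LG=\bigoplus_{\ga\in S}\LG_\ga(-a_\ga)
=H^*_{\CR}\big([\Ocal_\db(-\wb)/G],[F/G]\big).$$

\begin{defn}[{\cite[Defn.~4.1]{CN}}]
The state space of the hybrid model is
$\Hcal^*_\Gamma(W_1,\dots,W_r)=\LG(r)$.
\end{defn}

Both $\LG_\ga$ and $\CY_\ga$ receive a restriction map from
$$A_\ga=H^*_\Gamma(V_\ga,M_\ga).$$
Let $\eps\colon A_\ga\to H^*_\Gamma(V_\ga)=\Q[t]$ be the natural map.

\begin{prop}\label{prop:Kirwan}
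The restrictions $A_\ga\to\CY_\ga$ and $A_\ga\to\LG_\ga$ are surjective.
If $I_\ga$ and $J_\ga$ denote their respective kernels, then $\eps$
induces isomorphisms
$$I_\ga\xrightarrow{\ \sim\ }t^{n_\ga}\Q[t],\qquad
J_\ga\xrightarrow{\ \sim\ }t^{r_\ga}\Q[t].$$
\end{prop}

\begin{proof}
The triple $M_\ga\subset U_{\LG,\ga}\subset V_\ga$ has a long exact
sequence
$$\cdots\to H^k_\Gamma(V_\ga,U_{\LG,\ga})\xrightarrow{\ \iota\ }
A^k_\ga\to\LG^k_\ga\to H^{k+1}_\Gamma(V_\ga,U_{\LG,\ga})
\xrightarrow{\ \iota\ }\cdots.$$
The complement of $U_{\LG,\ga}$ in $V_\ga$ is the linear subspace
$\{p=0\}$, of codimension $r_\ga$. By (a) and (b), the source of $\iota$
is $\Q[t](-r_\ga)$, and $\eps\circ\iota$ is multiplication by
$\prod_{\chi_i(\ga)=1}(-d_it)$, a nonzero multiple of $t^{r_\ga}$. Thus
$\eps\circ\iota$ is injective with image $t^{r_\ga}\Q[t]$. In particular
$\iota$ is injective, and both claims on $\LG_\ga$ follow. For $\CY_\ga$
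the subspace is $\{x=0\}$ and the product is $\prod_{\ga_j=1}(w_jt)$, a
nonzero multiple of $t^{n_\ga}$.
\end{proof}

\begin{rmk}
The variety $Y_\ga/\Gamma$ is projective with quotient singularities, so
$\CY^k_\ga$ is pure of weight $k$. By Proposition~\ref{prop:Kirwan} the
same holds for $A^k_\ga$, and then for $\LG^k_\ga$. All our bigradings
are therefore twists of ordinary Hodge decompositions.
\end{rmk}

\section{The correspondence}

\begin{thm}\label{thm}
Under hypotheses {\rm(i)} and {\rm(ii)} there is an explicit isomorphism
$$H^*_{\CR}\big([\Ocal_\db(-\wb)/G],[F/G]\big)\cong
H^*_{\CR}\big([\Ocal_\wb(-\db)/G],[F/G]\big),$$
defined over $\Q$ and preserving bidegrees. The same holds with $[F/G]$
omitted on both sides.
\end{thm}

Composing with the isomorphism of Proposition~\ref{prop:Thom}, we obtain
the theorem of the introduction.

\begin{cor}\label{cor}
The bigraded spaces $\Hcal^*_\Gamma(W_1,\dots,W_r)$ and
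$H^*_{\CR}([X_W/G])$ are explicitly isomorphic, by a map defined
over $\Q$.
\end{cor}

Let $T\subset\Gamma$ be a finite set. The \emph{successor} of $\ga\in T$
in $T$ is the first point of $T$ met by the loop
$\ga(\theta)=\ga\cdot(e^{2\pi iw_1\theta},\dots,e^{2\pi iw_n\theta})$ for
$\theta>0$. Taking successors is a permutation of $T$, whose inverse is
obtained by turning the other way. We write $\ga^+$ for the successor
in $S$.

\begin{lemma}\label{lem:age}
For every $\ga\in S$ we have $a_\ga+r_\ga=a_{\ga^+}+n_{\ga^+}$.
\end{lemma}

\begin{proof}
On the open arc from $\ga$ to $\ga^+$, the eigenvalues of $\ga(\theta)$
on $V$ are $e^{2\pi i\alpha_k}$ with $0<\alpha_k<1$. The $\alpha_k$ vary
linearly in $\theta$, with slopes $w_j$ and $-d_i$, so their sum is
constant by (ii). At the start of the arc, consider the coordinates
fixed by $\ga$. The $\alpha_k$ of positive slope tend to $0$ and the
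$r_\ga$ of negative slope tend to $1$, so the constant is $a_\ga+r_\ga$.
At the end of the arc the roles of the two signs are exchanged, so the
constant is $a_{\ga^+}+n_{\ga^+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $A=\bigoplus_{\ga\in S}A_\ga(-a_\ga)$, and define $I,J\subset A$ in
the same way. By Proposition~\ref{prop:Kirwan} and Lemma~\ref{lem:age}
we have $\LG=A/J$, $\CY=A/I$, and
\begin{equation}\label{eq:main}
J\cong\bigoplus_{\ga\in S}\Q[t](-a_\ga-r_\ga)
=\bigoplus_{\ga\in S}\Q[t](-a_{\ga^+}-n_{\ga^+})\cong I.
\end{equation}
Each $A^{p,q}$ is finite dimensional, so
$\dim\LG^{p,q}=\dim\CY^{p,q}$.

To obtain an explicit map, we extend \eqref{eq:main} to an automorphism
of $A$. Let $B_\ga=\ker\eps$ and $N_\ga=I_\ga+J_\ga$. Then
\begin{equation}\label{eq:split}
A_\ga=B_\ga\oplus N_\ga.
\end{equation}
Indeed, in a degree $k$ with $2r_\ga\le k<2n_\ga$ we have $I^k_\ga=0$,
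and $\eps$ maps $J^k_\ga$ isomorphically onto the degree-$k$ part of
$\Q[t]$. In any other degree
$\CY^k_\ga=H^{k-2r_\ga}(Y_\ga/\Gamma)$ vanishes, since $Y_\ga/\Gamma$ is
empty or of dimension $n_\ga-r_\ga-1$; hence $A^k_\ga=I^k_\ga$ and
$B^k_\ga=0$.

For $s\in\Q$, let $S_s$ be the set of $\ga\in S$ such that $s-a_\ga$ is
an integer $\ge\min(n_\ga,r_\ga)$. For $\ga\in S_s$, let
$e_{\ga,s}\in N_\ga$ be the unique class with
$\eps(e_{\ga,s})=t^{s-a_\ga}$. It has bidegree $(s,s)$ in $A$, and these
classes form a basis of $\bigoplus_\ga N_\ga$. We define a bidegree
preserving automorphism $\Phi$ of $A$ by
$$\Phi|_{B_\ga}=\mathrm{id},\qquad
\Phi(e_{\ga,s})=e_{\delta,s},\quad
\text{where $\delta$ is the successor of $\ga$ in $S_s$.}$$
The space $J$ is spanned by the $e_{\ga,s}$ for which $s-a_\ga-r_\ga$ is
a non-negative integer. By Lemma~\ref{lem:age} this integer equals
$s-a_{\ga^+}-n_{\ga^+}$. For such a class, therefore, $\ga^+$ lies in
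$S_s$, and $\Phi(e_{\ga,s})=e_{\ga^+,s}\in I$. In other words, $\Phi$
restricts on $J$ to the isomorphism \eqref{eq:main}. It thus induces the
required isomorphism
$$\LG=A/J\xrightarrow{\ \sim\ }A/I=\CY.$$

For the last assertion replace $M$ by $\varnothing$, which does not
affect the proof of Proposition~\ref{prop:Kirwan}. Now $A_\ga=\Q[t]$,
and \eqref{eq:split} holds if we take for $B_\ga$ the span of the $t^k$
with $k<\min(n_\ga,r_\ga)$. The same formula for $\Phi$ applies.
\end{proof}

\begin{exa}
Take $\wb=(1,2,3)$, $\db=(2,4)$ and $G=1$, the case drawn in
\cite[\S5]{CN}. We label the sector $\overline\la$, for
$\la=e^{2\pi i\theta}$, by $\theta$.
$$\begin{array}{c|cccccc}
\theta&0&1/4&1/3&1/2&2/3&3/4\\ \hline
a_\ga&0&2&2&1&2&2\\
a_\ga+n_\ga&3&2&3&2&3&2\\
a_\ga+r_\ga&2&3&2&3&2&3
\end{array}$$
The last two rows differ by a cyclic shift, as in Lemma~\ref{lem:age}.
The classes $e_{\ga,s}$ that survive in $\LG$ have $s=2$ and
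$\theta=1/4,\,1/2,\,3/4$. Since $S_2=S$, the map $\Phi$ sends them to the
classes with $s=2$ and $\theta=1/3,\,2/3,\,0$, which are exactly those
that survive in $\CY$.
\end{exa}

\end{document}
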